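\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ls}{Ls}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\GCH}{\textup{\textsf{GCH}}}

\begin{document}

\title[Distributivity and Resolvability]{Distributivity and Resolvability in Pseudocompact and Countably Compact Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

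\begin{abstract}
Comfort and Garc\'ia-Ferreira asked in 1996 whether every pseudocompact Tychonoff space without isolated points has two disjoint dense subsets. Positive answers were known for spaces of small cellularity and under additional set-theoretic axioms. We give a positive answer in \ZFC.

Pytkeev proved that every regular countably compact space without isolated points has $\aleph_1$ disjoint dense subsets. We raise this to the optimal value $2^{\aleph_0}$, again in \ZFC. For pseudocompact spaces we obtain $2^{\aleph_0}$ dense sets from a weak form of \GCH, without square principles. The proofs adapt the Bernstein technique that Levine and Mildenberger developed for perfect tree forcings.
\end{abstract}

\maketitle

\section{Introduction and Background}

A space is \emph{$\mu$-resolvable} if it has $\mu$ pairwise disjoint dense subsets, and \emph{resolvable} if it is $2$-resolvable. A resolvable space is \emph{crowded}, that is, it has no isolated points. Hewitt \cite{Hewitt} showed that the converse holds for compact Hausdorff spaces and fails for Tychonoff spaces. This raises the question of how much compactness is needed.

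Comfort and Garc\'ia-Ferreira \cite{CG} proved that crowded regular countably compact spaces are $\omega$-resolvable, and they asked whether crowded pseudocompact Tychonoff spaces are resolvable. Pytkeev \cite{Pyt02} improved $\omega$ to $\omega_1$ in their theorem, which left the question of whether one can reach $\cc=2^{\aleph_0}$. The unit interval shows that one cannot go further.

There has been partial progress on both questions. Crowded pseudocompact spaces were shown to be $\cc$-resolvable by van Mill \cite{vM} in the ccc case, and by Ortiz-Castillo and Tomita when the cellularity is at most $\cc$ (see \cite{JSS}). The strongest result known to us is due to Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS}. They obtain $\mu$-resolvability provided that, whenever the space has $\nu$ disjoint open sets, the Baire space $\nu^\omega$ has a $\mu$-coloring under which every Cantor set receives all colors. For large $\nu$, such colorings are obtained from square principles and assumptions on singular cardinal arithmetic. The Baire property of pseudocompact spaces does not settle the matter, because a crowded irresolvable Baire space is consistent relative to a measurable cardinal \cite{KST}. As far as we know, both questions have remained open in \ZFC.

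We answer both. In Section~\ref{pseudo-sec} we prove that every crowded pseudocompact Tychonoff space is resolvable. In Section~\ref{cc-sec} we iterate this result along a binary tree and prove that every crowded regular countably compact space is $\cc$-resolvable. In Section~\ref{singular-sec} we prove that crowded pseudocompact Tychonoff spaces are $\cc$-resolvable if $2^\mu=\mu^{\aleph_0}$ for all $\mu>\cc$ of countable cofinality. We do not know whether this last hypothesis can be removed.

Our method comes from work of Levine and Mildenberger \cite[Section 3.1]{LM} on the distributivity of perfect tree forcings. They do not diagonalize against their trees directly. Instead they show that each tree has as many branches as possible at some limit level, and they place Bernstein sets on each limit level separately. We apply this to the trees that open sets trace on a witness to the first failure of distributivity in the regular open algebra. Coloring points by their branches through a tree of open sets is also the approach of \cite{JSS}. The difference is that we color only for the traced trees and not for all Cantor sets, so that large height and width become an advantage.

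\subsection{Resolvability and Weak Forms of Compactness}

All spaces are nonempty and Hausdorff. For a sequence of sets $A_n\subseteq X$, we write $\Ls_n A_n$ for the set of points all of whose neighborhoods meet $A_n$ for infinitely many $n$. This set is closed and is equal to $\Ls_n\overline{A_n}$. In a countably compact space it is nonempty whenever all $A_n$ are nonempty.

\begin{definition} Let $X$ be a space.
\begin{enumerate}
\item $X$ is \emph{$\pi$-regular} if every nonempty open set contains the closure of a nonempty open set.
\item A \emph{cluster set} of $X$ is a set $\Ls_n V_n$, where the $V_n$ are nonempty, open and pairwise disjoint.
\item $X$ is \emph{feebly compact} if all of its cluster sets are nonempty.
\item Let $W\subseteq X$ be open. A set $D\subseteq W$ is \emph{thick in $W$} if $D\cap U$ contains a cluster set of $X$ for every nonempty open $U\subseteq W$.
\end{enumerate}
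\end{definition}

Countably compact spaces are feebly compact, and a Tychonoff space is feebly compact exactly when it is pseudocompact. In a feebly compact space, a set that is thick in $W$ is dense in $W$.

We use two classical facts.

\begin{fact}\label{union}
If every nonempty open subset of $X$ contains a nonempty $\mu$-resolvable subspace, then $X$ is $\mu$-resolvable.
\end{fact}

Indeed, a maximal disjoint family of such subspaces has dense union, and for each $\gamma<\mu$ we can take the union of their $\gamma$-th dense subsets.

\begin{fact}[Bernstein; see {\cite[Section 3.1]{LM}}]\label{bernstein}
Let $\mu$ be an infinite cardinal and let $\cA$ be a family of at most $\mu$ sets, each of size $\mu$. Then there are $\mu$ pairwise disjoint subsets of $\bigcup\cA$, each of which meets every member of $\cA$.
\end{fact}

\subsection{Trees of Cells}

\begin{definition}\label{tree-def}
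Let $W\subseteq X$ be nonempty and open, and let $\lambda$ be an infinite regular cardinal. A \emph{tree of cells over $W$} of \emph{height} $\lambda$ is the disjoint union $T$ of families $\cA_\alpha$, $\alpha<\lambda$, of open sets with the following properties. Here $U$ ranges over the nonempty open subsets of $W$, and
\[
T_U=\{t\in T\mid t\cap U\neq\emptyset\}.
\]
\begin{enumerate}[(i)]
\item The members of each $\cA_\alpha$ are pairwise disjoint, and every $U$ meets at least one of them.
\item If $\beta<\alpha$, then the closure of each member of $\cA_\alpha$ is contained in a member of $\cA_\beta$.
\item Every $U$ meets at least two members of some $\cA_\alpha$.
\item $|T_U|=|T|$ for every $U$.
\end{enumerate}
We call $\cA_\alpha$ the $\alpha$-th \emph{level} of $T$, and we call $|T|$ the \emph{width} of $T$.
\end{definition}

The next lemma is a version of the usual construction of a refining matrix (see \cite{BS}).

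\begin{lemma}\label{tree-exists}
If $X$ is crowded and $\pi$-regular, then every nonempty open $O\subseteq X$ contains a set $W$ over which there is a tree of cells.
\end{lemma}

\begin{proof}
We work in the regular open algebra $\ro(X)$. By $\pi$-regularity, every nonempty open set contains the closure of a nonempty regular open set. The union of a maximal antichain below $W\in\ro(X)$ is dense in $W$.

Say that a family of maximal antichains below $W$ \emph{splits} $W$ if every nonempty open $U\subseteq W$ meets two members of one of the antichains. Since $X$ is crowded and Hausdorff, the family of all maximal antichains below $W$ splits $W$. Let $\lambda$ be least such that some nonempty regular open $W_0\subseteq O$ is split by a family $\{\cB_\alpha\mid\alpha<\lambda\}$. Finitely many maximal antichains have a common refinement, so $\lambda$ is infinite.

Consider fewer than $\lambda$ maximal antichains below $W_0$ and a nonempty regular open $W'\subseteq W_0$. The traces of the antichains on $W'$ do not split $W'$. So there is a nonempty open $U\subseteq W'$ that meets exactly one member $G$ of each antichain, and then $U\subseteq\operatorname{int}\overline G=G$. Hence the regular open sets whose closure lies inside a member of each antichain are dense below $W_0$.

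We can therefore recursively choose maximal antichains $\cA_\alpha$ below $W_0$ such that $\cA_\alpha$ refines $\cB_\alpha$ and (ii) holds. Then (i) and (iii) hold for $W_0$. Every cofinal subfamily of the $\cA_\alpha$ splits $W_0$, so $\lambda$ is regular. Finally, choose a nonempty open $W\subseteq W_0$ for which $|T_W|$ is least, and discard the nodes that do not meet $W$. This gives (iv).
\end{proof}

Let $T$ be a tree of cells. We write $\hgt(t)=\alpha$ for a node $t$ on level $\alpha$, and we write $s\sqsubset t$ if $\hgt(s)<\hgt(t)$ and $t\subseteq s$. In this case $\overline t\subseteq s$. Any two nodes that intersect are comparable. Thus for $x\in X$ the set
\[
b(x)=\{t\in T\mid x\in t\}
\]
is a downward closed chain. We call such chains \emph{branches}, and we do not require them to be maximal.

\section{Resolvability of Pseudocompact Spaces}\label{pseudo-sec}

In this section we answer the question of Comfort and Garc\'ia-Ferreira. We produce thick sets rather than just dense ones because this will be needed in Section~\ref{cc-sec}.

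\begin{theorem}\label{pseudo-thm}
Every crowded, $\pi$-regular, feebly compact space $X$ has two disjoint subsets that are thick in $X$. In particular, every crowded pseudocompact Tychonoff space is resolvable.
\end{theorem}

Fix such a space $X$ and a tree of cells $T$ over some $W\subseteq X$. Let $\lambda$ be its height and $\kappa$ its width, so that $\kappa\ge\lambda$. The letter $U$ always denotes a nonempty open subset of $W$.

\subsection{From Branches to Points}

\begin{definition}
For $s,t\in T_U$ we write $s\prec_U t$, and call $t$ a \emph{$U$-successor} of $s$, if $s\sqsubset t$ and $U\cap s\not\subseteq\overline t$. We let $[U]$ be the set of downward closures of sequences
\[
t_0\prec_U t_1\prec_U t_2\prec_U\cdots
\]
of length $\omega$. A set of branches is a \emph{Bernstein set for $T$} if it meets $[U]$ for every $U$.
\end{definition}

\begin{lemma}\label{successors} Let $s\in T_U$.
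\begin{enumerate}
\item $s$ has two incomparable $U$-successors.
\item If $s\prec_U t$, then every node of $T_{U\cap t}$ is either below $t$ or a $U$-successor of $s$.
\item $s$ has $\kappa$ many $U$-successors.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $t$ and $t'$ be distinct nodes on the same level that both meet $U\cap s$. They are comparable with $s$, so they lie above $s$. The nonempty set $U\cap t'$ is contained in $s$ and is disjoint from $\overline t$. Hence $s\prec_U t$, and symmetrically $s\prec_U t'$.

For (2), any $t'\in T_{U\cap t}$ is comparable with $t$. If $t\sqsubseteq t'$, then $\overline{t'}\subseteq\overline t$, and so $s\prec_U t'$. Now (3) follows, since $|T_{U\cap t}|=\kappa$ and fewer than $\lambda$ nodes lie below $t$.
\end{proof}

In \cite{LM}, closure of the conditions turns a branch at a limit level into a node. Here feeble compactness turns it into a point, and moreover into a point whose branch goes no higher.

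\begin{lemma}\label{realize}
For every $b\in[U]$ there is a cluster set $L\subseteq\overline U$ such that $b(x)=b$ for all $x\in L$.
\end{lemma}

\begin{proof}
Let $b$ be the downward closure of $t_0\prec_U t_1\prec_U\cdots$. The open sets
\[
V_n=(U\cap t_n)\setminus\overline{t_{n+1}}
\]
are nonempty and pairwise disjoint. Let $L=\Ls_nV_n\subseteq\overline U$ and take $x\in L$. Since $V_m\subseteq t_{n+1}$ for $m>n$, we have $x\in\overline{t_{n+1}}\subseteq t_n$ for every $n$. So $b\subseteq b(x)$.

Suppose that $t\in b(x)\setminus b$. Then $t$ lies above every $t_n$. Hence $t$ is a neighborhood of $x$ that misses every $V_n$, which contradicts $x\in L$.
\end{proof}

\begin{corollary}\label{transfer}
If $B$ is a Bernstein set for $T$, then $\{x\in W\mid b(x)\in B\}$ is thick in $W$. Disjoint Bernstein sets give disjoint thick sets.
\end{corollary}

\begin{proof}
Given a nonempty open $O\subseteq W$, choose $U$ with $\overline U\subseteq O$ and apply Lemma~\ref{realize} to a branch in $B\cap[U]$.
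\end{proof}

\subsection{Narrow, Tall and Wide Trees}

For narrow trees, Bernstein's diagonalization applies directly.

\begin{lemma}\label{narrow}
If $\kappa\le\cc$, then there are $\cc$ pairwise disjoint Bernstein sets for $T$.
\end{lemma}

\begin{proof}
Call $\langle t_\sigma\mid\sigma\in2^{<\omega}\rangle$ a \emph{Cantor scheme} if for each $\sigma$ the nodes $t_{\sigma^\frown0}$ and $t_{\sigma^\frown1}$ are incomparable and lie above $t_\sigma$. The paths through a Cantor scheme generate a set of $\cc$ distinct branches. By Lemma~\ref{successors}(1), every $[U]$ contains a set of this form. There are at most $\kappa^{\aleph_0}=\cc$ Cantor schemes, so Fact~\ref{bernstein} applies.
\end{proof}

For tall trees we get Bernstein sets from stationary sets. Coloring an $\omega$-sequence by its supremum is a known device; for instance, it produces Bernstein sets for Laver trees in \cite[Section 3]{KKLW}.

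\begin{lemma}\label{tall}
Let $\theta$ be regular and uncountable. Suppose that $r\colon T\to\theta$ is unbounded on every $T_U$ and that $s\sqsubset t$ implies $r(s)\le r(t)$. Then there are $\theta$ pairwise disjoint Bernstein sets for $T$.
\end{lemma}

\begin{proof}
The set $\{i<\theta\mid\cf(i)=\omega\}$ has $\theta$ pairwise disjoint stationary subsets. So it is enough to show that $\{b\mid\sup r[b]\in S\}$ is a Bernstein set for each such stationary subset $S$.

Fix $U$. Every $s\in T_U$ has $U$-successors with arbitrarily large values of $r$. To see this, take $t\succ_U s$. By Lemma~\ref{successors}(2), any $t'\in T_{U\cap t}$ with $r(t')>r(t)$ is a $U$-successor of $s$.

Hence we can choose $s_\sigma\in T_U$ for $\sigma\in\theta^{<\omega}$ such that $s_\sigma\prec_U s_{\sigma^\frown j}$ and $r(s_{\sigma^\frown j})>j$. For club many $i<\theta$ we have $r(s_\sigma)<i$ for all $\sigma\in i^{<\omega}$. Take such an $i$ in $S$ and a cofinal map $h\colon\omega\to i$. The nodes $s_{h\restriction n}$ generate a branch $b\in[U]$ with $\sup r[b]=i$.
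\end{proof}

For wide trees of height $\omega$ we use the points that leave the tree at a finite level.

\begin{lemma}\label{wide}
If $\lambda=\omega<\kappa$, then the set $D=\{x\in W\mid b(x)\text{ is finite}\}$ and its complement $W\setminus D$ are both thick in $W$.
\end{lemma}

\begin{proof}
Each $[U]$ is nonempty by Lemma~\ref{successors}(1), so the infinite branches form a Bernstein set. Thus $W\setminus D$ is thick in $W$ by Corollary~\ref{transfer}.

Now let $O\subseteq W$ be nonempty and open, and choose $U$ with $\overline U\subseteq O$. Since $T_U$ is uncountable, $U$ meets infinitely many distinct members $G_n$ of some level $\cA_m$. Let $L=\Ls_n(U\cap G_n)$. This is a cluster set contained in $O$. Each member of $\cA_m$ is open and meets at most one $G_n$, so it is disjoint from $L$. Therefore, if $x\in L$, then $b(x)$ has no node on level $m$ and so is finite. Hence $L\subseteq D\cap O$.
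\end{proof}

We can now put the three cases together.

\begin{proof}[Proof of Theorem~\ref{pseudo-thm}]
If there is a tree of cells over $W$, then $W$ has two disjoint subsets that are thick in $W$. For $\lambda>\omega$ this follows from Corollary~\ref{transfer} and Lemma~\ref{tall} with $r=\hgt$. For $\lambda=\kappa=\omega$ it follows from Corollary~\ref{transfer} and Lemma~\ref{narrow}. For $\lambda=\omega<\kappa$ it is Lemma~\ref{wide}.

Take a maximal disjoint family $\mathcal W$ of nonempty open sets $W$ that have disjoint subsets $D_0^W$ and $D_1^W$ thick in $W$. By Lemma~\ref{tree-exists}, every nonempty open set meets a member of $\mathcal W$. So the sets $\bigcup_{W\in\mathcal W}D_0^W$ and $\bigcup_{W\in\mathcal W}D_1^W$ are disjoint and thick in $X$.
\end{proof}

\section{Continuum Many Dense Sets in the Countably Compact Case}\label{cc-sec}

Countable compactness passes to closed subspaces. This lets us apply Theorem~\ref{pseudo-thm} again inside the cluster sets that it provides.

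\begin{theorem}\label{cc-thm}
Every crowded regular countably compact space is $\cc$-resolvable.
\end{theorem}

Fix such a space $X$. A \emph{perfect set} is a nonempty closed crowded subspace of $X$. Every perfect set satisfies the hypotheses of Theorem~\ref{pseudo-thm}. If $P$ is perfect and $O$ is an open set that meets $P$, then $\overline{O\cap P}$ is perfect. By regularity, it follows that every perfect set has two disjoint perfect subsets.

The obstacle to iterating Theorem~\ref{pseudo-thm} is that a cluster set may have isolated points. We show that such points have a property which can be exploited in another way.

\begin{definition}
A point $x\in X$ is \emph{accessible} if there is a countable family $\cN_x$ of perfect sets such that every neighborhood of $x$ contains a member of $\cN_x$.
\end{definition}

\begin{lemma}\label{isolated}
If $P_n$ is perfect for each $n<\omega$, then $L=\Ls_nP_n$ is perfect or contains an accessible point.
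\end{lemma}

\begin{proof}
The set $L$ is closed and nonempty. If it is not perfect, then by regularity there are $x\in L$ and an open $O\ni x$ with $\overline O\cap L=\{x\}$. The set $I=\{n\mid O\cap P_n\ne\emptyset\}$ is infinite, and $Q_n=\overline{O\cap P_n}$ is perfect for $n\in I$.

Suppose that some open $N\ni x$ contains none of the $Q_n$. By countable compactness, $\Ls_{n\in I}(Q_n\setminus N)$ is nonempty. But this set is contained in $(L\cap\overline O)\setminus N=\emptyset$. So the $Q_n$ witness that $x$ is accessible.
\end{proof}

The next lemma uses a familiar closing-off argument for $\pi$-networks; compare \cite{Pyt83}.

\begin{lemma}\label{many-accessible}
If every perfect set contains an accessible point, then $X$ has a nonempty $\cc$-resolvable subspace.
\end{lemma}

\begin{proof}
First we show that every perfect set $P$ contains at least $\cc$ accessible points. Choose perfect sets $P_\sigma$ for $\sigma\in2^{<\omega}$ such that $P_\emptyset=P$ and such that $P_{\sigma^\frown0}$ and $P_{\sigma^\frown1}$ are disjoint subsets of $P_\sigma$. The sets $\Ls_nP_{z\restriction n}=\bigcap_nP_{z\restriction n}$ for $z\in2^\omega$ are pairwise disjoint. By Lemma~\ref{isolated} and the hypothesis, each of them contains an accessible point.

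Fix a family $\cN_x$ for each accessible $x$. Closing off in $\omega$ steps, we obtain a set $Y$ of $\cc$ accessible points such that $|P\cap Y|=\cc$ whenever $x\in Y$ and $P\in\cN_x$. Every nonempty relatively open subset of $Y$ contains a member of
\[
\{P\cap Y\mid x\in Y,\ P\in\cN_x\}.
\]
This family has at most $\cc$ members, so Fact~\ref{bernstein} gives $\cc$ pairwise disjoint dense subsets of $Y$.
\end{proof}

\begin{lemma}\label{no-accessible}
If a perfect set $C$ contains no accessible point, then $C$ is $\cc$-resolvable.
\end{lemma}

\begin{proof}
Let $P\subseteq C$ be perfect. A cluster set of the space $P$ has the form $\Ls_n\overline{V_n}$, where the $\overline{V_n}$ are perfect. It is contained in $C$, so it is perfect by Lemma~\ref{isolated}.

Apply Theorem~\ref{pseudo-thm} to the space $P$ to get disjoint thick sets $D_0,D_1\subseteq P$. For $e<2$, let $\cF_e(P)$ be a maximal family of pairwise disjoint perfect subsets of $D_e$. An open set that meets $P$ contains a perfect subset of $D_e$, by thickness. So maximality gives:
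\begin{equation}\label{meets}\tag{$*$}
\text{every open set that meets $P$ meets a member of $\cF_e(P)$.}
\end{equation}

Now define families $\cF_\sigma$ for $\sigma\in2^{<\omega}$ by
\[
\cF_\emptyset=\{C\},\qquad \cF_{\sigma^\frown e}=\bigcup\{\cF_e(P)\mid P\in\cF_\sigma\},
\]
and let $Y_\sigma=\bigcup\cF_\sigma$. By induction, each $\cF_\sigma$ consists of pairwise disjoint perfect subsets of $C$. Hence $Y_{\sigma^\frown0}$ and $Y_{\sigma^\frown1}$ are disjoint subsets of $Y_\sigma$. It follows that the sets $Y_z=\bigcap_nY_{z\restriction n}$ for $z\in2^\omega$ are pairwise disjoint.

It remains to show that each $Y_z$ is dense in $C$. Let $O$ be an open set that meets $C$, and choose an open set $V$ that meets $C$ and satisfies $\overline V\subseteq O$. By \eqref{meets} there is a decreasing sequence of sets $P_n\in\cF_{z\restriction n}$, all of which meet $V$. By countable compactness, $\overline V\cap\bigcap_nP_n$ is nonempty, and it is contained in $O\cap Y_z$.
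\end{proof}

\begin{proof}[Proof of Theorem~\ref{cc-thm}]
By Lemmas~\ref{many-accessible} and~\ref{no-accessible}, every crowded regular countably compact space has a nonempty $\cc$-resolvable subspace. This applies in particular to each perfect subset of $X$. Every nonempty open subset of $X$ contains a perfect set, so $X$ is $\cc$-resolvable by Fact~\ref{union}.
\end{proof}

\section{The Bernstein Technique for Trees of Singular Width}\label{singular-sec}

Closed subspaces of pseudocompact spaces need not be pseudocompact, so the iteration of Section~\ref{cc-sec} is not available for them. To get $\cc$ dense sets we must handle trees of singular width directly. This is the part of our argument that is closest to \cite{LM}.

\begin{theorem}\label{singular-thm}
Suppose that $2^\mu=\mu^{\aleph_0}$ for every cardinal $\mu>\cc$ of countable cofinality. Then every crowded, $\pi$-regular, feebly compact space is $\cc$-resolvable. In particular, the conclusion holds under \GCH.
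\end{theorem}

We return to the notation of Section~\ref{pseudo-sec}. Assume for now that $\lambda<\cc<\kappa$, and let $\theta=\cf(\kappa)$. Fix a continuous, strictly increasing sequence of ordinals $\langle\kappa_i\mid i\le\theta\rangle$ with $\kappa_0=\cc$ and $\kappa_\theta=\kappa$. If $\kappa$ is singular, we take the $\kappa_i$ to be cardinals. Enumerate $T$ in order type $\kappa$, and let $T^i$ be the downward closure of the first $\kappa_i$ nodes. Then $|T^i|=|\kappa_i|$.

For the next two lemmas we also assume that $\theta<\cc$, so that $\kappa$ is singular. Let $E=\{i\le\theta\mid\cf(i)=\omega\}$. For $i\in E$, the cardinal $\kappa_i$ is above $\cc$ and has countable cofinality.

\begin{definition}
Let $i\in E$. We write $\Gamma_i$ for the set of branches that are contained in $T^i$ but not in any $T^j$ with $j<i$. A nonempty set $S\subseteq T_U\cap T^i$ is \emph{$(U,i)$-perfect} if every $s\in S$ has $\kappa_i$ many $U$-successors in $S$.
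\end{definition}

The following takes the place of the Silver-style counting lemma in \cite[Section 3.1]{LM}. That lemma is proved by counting cofinal branches. Our trees may have none, so we use ranks.

\begin{lemma}\label{reflect}
For every $U$ there is an $i\in E$ for which a $(U,i)$-perfect set exists.
\end{lemma}

\begin{proof}
If $\theta=\omega$, then $T_U$ is $(U,\omega)$-perfect by Lemma~\ref{successors}(3). So let $\theta>\omega$ and suppose that the lemma fails for $U$.

For each $i\in E$ we can exhaust $T_U\cap T^i$ by transfinite recursion, at each stage removing one node that has fewer than $\kappa_i$ many $U$-successors among the remaining nodes. Let $\rho_i(s)$ be the stage at which $s$ is removed. Then for $s\in T_U\cap T^i$ the set
\[
N_i(s)=\{t\in T_U\cap T^i\mid s\prec_U t\text{ and }\rho_i(t)>\rho_i(s)\}
\]
has size less than $\kappa_i$. For $s\in T_U$ and $j<\theta$, let
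\[
N(s,j)=\bigcup\{N_i(s)\mid i\in E,\ s\in T^i,\ |N_i(s)|\le\kappa_j\}.
\]
This set has size at most $\theta\cdot\kappa_j<\kappa$. By Lemma~\ref{successors}(3), we can choose $s_\sigma\in T_U$ for $\sigma\in\theta^{<\omega}$ such that $s_{\sigma^\frown j}$ is a $U$-successor of $s_\sigma$ outside $N(s_\sigma,j)$.

Since $\theta$ is regular and uncountable, there is an $i\in E$ such that $s_\sigma\in T^i$ for all $\sigma\in i^{<\omega}$. Given $\sigma\in i^{<\omega}$, choose $j<i$ with $|N_i(s_\sigma)|\le\kappa_j$. Then $s_{\sigma^\frown j}\notin N_i(s_\sigma)$, and so $\rho_i(s_{\sigma^\frown j})<\rho_i(s_\sigma)$. Repeating this step gives an infinite descending sequence of ordinals, which is a contradiction.
\end{proof}

\begin{lemma}\label{count}
If there is a $(U,i)$-perfect set, then $|[U]\cap\Gamma_i|=\kappa_i^{\aleph_0}$.
\end{lemma}

\begin{proof}
Each member of $[U]\cap\Gamma_i$ is generated by an $\omega$-sequence from $T^i$, which gives the upper bound.

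Let $S$ be $(U,i)$-perfect, and let $\langle j_n\mid n<\omega\rangle$ be increasing and cofinal in $i$. For every $n$, each $s\in S$ has $\kappa_i$ many $U$-successors in $S\setminus T^{j_n}$. There are only $\lambda<\kappa_{j_n}$ levels, so $\kappa_{j_n}$ many of these successors lie on one level and are pairwise incomparable. Starting from one node of $S$ and branching in this way at step $n$, we obtain an injection from $\prod_n\kappa_{j_n}$ into $[U]\cap\Gamma_i$. This product has size $\kappa_i^{\aleph_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{singular-thm}]
By Fact~\ref{union}, Lemma~\ref{tree-exists} and Corollary~\ref{transfer}, it is enough to find $\cc$ pairwise disjoint Bernstein sets for an arbitrary tree of cells $T$.

If $\kappa\le\cc$, we use Lemma~\ref{narrow}. If $\lambda\ge\cc$, we use Lemma~\ref{tall} with $r=\hgt$. So assume that $\lambda<\cc<\kappa$, and define $\theta$ and $T^i$ as above. If $\theta\ge\cc$, we use Lemma~\ref{tall} with $r(t)=\min\{i\mid t\in T^i\}$. This function is monotone because each $T^i$ is downward closed, and it is unbounded on $T_U$ because $|T_U|=\kappa$.

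Finally, suppose that $\theta<\cc$. For $i\in E$, the set $[U]\cap\Gamma_i$ is determined by the restriction of the relation $\prec_U$ to $T^i$. So as $U$ varies, there are at most $2^{\kappa_i}=\kappa_i^{\aleph_0}$ such sets. By Fact~\ref{bernstein}, there are pairwise disjoint sets $B_{i,\gamma}\subseteq\Gamma_i$ for $\gamma<\cc$, each of which meets every $[U]\cap\Gamma_i$ of size $\kappa_i^{\aleph_0}$.

Let $B_\gamma=\bigcup_{i\in E}B_{i,\gamma}$. These sets are pairwise disjoint because the $\Gamma_i$ are. By Lemmas~\ref{reflect} and~\ref{count}, each $B_\gamma$ meets every $[U]$.
\end{proof}

\section{Further Directions}

For pseudocompact spaces there is still a gap between Theorems~\ref{pseudo-thm} and~\ref{singular-thm}.

\begin{problem}
Does \ZFC\ prove that every crowded pseudocompact Tychonoff space is $\cc$-resolvable, or at least $\omega$-resolvable?
\end{problem}

Our arguments give $\omega_1$ disjoint Bernstein sets in \ZFC\ except when the tree has height $\omega$ and its width satisfies $\cf(\kappa)=\omega$ and $\cc<\kappa<\kappa^{\aleph_0}<2^\kappa$. This leads to a question about the perfect trees of Prikry's forcing studied in \cite{LM}.

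\begin{problem}
Let $\kappa$ be singular of countable cofinality. Does \ZFC\ give a coloring of $\kappa^\omega$ with infinitely many colors such that all colors occur among the branches of any tree in which every node has $\kappa$ many extensions?
\end{problem}

\begin{thebibliography}{10}

\bibitem{BS} B. Balcar and P. Simon, \emph{Disjoint refinement}, Handbook of Boolean Algebras, vol.~2, North-Holland, 1989.

\bibitem{CG} W. W. Comfort and S. Garc\'ia-Ferreira, \emph{Resolvability: a selective survey and some new results}, Topology Appl. \textbf{74} (1996), 149--167.

\bibitem{Hewitt} E. Hewitt, \emph{A problem of set-theoretic topology}, Duke Math. J. \textbf{10} (1943), 309--333.

\bibitem{JSS} I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy, \emph{Coloring Cantor sets and resolvability of pseudocompact spaces}, Comment. Math. Univ. Carolin. \textbf{59} (2018), 523--529.

\bibitem{KKLW} Y. Khomskii, M. Koelbing, G. Laguzzi and W. Wohofsky, \emph{Laver trees in the generalized Baire space}, arXiv:2009.01886.

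\bibitem{KST} K. Kunen, A. Szyma\'nski and F. Tall, \emph{Baire irresolvable spaces and ideal theory}, Ann. Math. Sil. \textbf{2(14)} (1986), 98--107.

\bibitem{LM} M. Levine and H. Mildenberger, \emph{Distributivity and minimality in perfect tree forcings for singular cardinals}, arXiv preprint, 2021.

\bibitem{vM} J. van Mill, \emph{Every crowded pseudocompact ccc space is resolvable}, Topology Appl. \textbf{213} (2016), 127--134.

\bibitem{Pyt83} E. G. Pytkeev, \emph{On maximally resolvable spaces}, Trudy Mat. Inst. Steklov. \textbf{154} (1983), 209--213.

\bibitem{Pyt02} E. G. Pytkeev, \emph{Resolvability of countably compact regular spaces}, Proc. Steklov Inst. Math. (2002), suppl.~2, S152--S154.

\end{thebibliography}

\end{document}
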